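# Obstruction theory for unbounded complexes and the even homotopy Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Chinburg showed that a bounded complex lifts along a square-zero extension $A'\to A$ if and only if a class in $\operatorname{Ext}^2$ vanishes, and that the lifts then form a torsor under $\operatorname{Ext}^1$. We classify the lifts of an arbitrary complex by a cohomological condition on its fibres. We then determine exactly when their theorem holds without any boundedness hypothesis: the maps of homotopy Lie algebras $\pi^*(A_{\mathfrak p})\to\pi^*(A'_{\mathfrak p})$ must be surjective in even degrees. For every other extension we construct a complex with vanishing obstruction and no lift.

## 1. Introduction

Let $A'$ be a commutative Noetherian ring, $J$ an ideal with $J^2=0$, and $A=A'/J$. Let $B'$ be an associative $A'$-algebra that is flat over $A'$, for example a group algebra, and put $B=B'/JB'$. All derived categories are unbounded. A *lift* of $Z\in D(B)$ is an object $Y\in D(B')$ with an isomorphism $A\otimes^{\mathbf L}_{A'}Y\cong Z$.

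### Previous results

The main theorem of Bleher and Chinburg [BC, §3.4], which uses ideas of Gabber and Illusie, concerns complete local $A'$ and $B'=A'[[G]]$ with $G$ profinite. The complex $Z$ is pseudocompact, bounded and of finite Tor dimension, with finite-dimensional fibre cohomology. The theorem provides a class $\omega(Z)\in\operatorname{Ext}^2_B(Z,J\otimes_A^{\mathbf L}Z)$ with the following properties.

- **(i)** $Z$ has a lift if and only if $\omega(Z)=0$.
- **(ii)** If $\omega(Z)=0$, the isomorphism classes of lifts form a torsor under $\operatorname{Ext}^1_B(Z,J\otimes_A^{\mathbf L}Z)$.
- **(iii)** If $\omega(Z)=0$, inflation $\operatorname{Ext}^*_B(Z,J\otimes_A^{\mathbf L}Z)\to\operatorname{Ext}^*_{B'}(Z,J\otimes_A^{\mathbf L}Z)$ is injective. This is the partial degeneration of their spectral sequence.

Versions of (i) and (ii) under boundedness or perfectness hypotheses are due to Lowen [Lo], Lieblich [Li] and Huybrechts–Thomas [HT]. The work of Lurie [Lu, Theorem 16.2.0.2] and Barkan [Ba] gives them for all bounded above complexes, even over connective ring spectra.

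To describe the unbounded case, represent $Z$ by a *semiprojective* complex, that is, a K-projective complex of projective modules. A *formal lift* is a complex $Y$ of projective $B'$-modules with an isomorphism of complexes $Y/JY\cong Z$. It is *effective* if $A\otimes^{\mathbf L}_{A'}Y\to Z$ is an isomorphism. This can fail: the acyclic complex $\cdots\xrightarrow{\varepsilon}k[\varepsilon]\xrightarrow{\varepsilon}\cdots$ over the dual numbers has nonzero reduction.

Lowen [Lo] proved (i) and (ii) for formal lifts of arbitrary complexes. The most general result I know for actual lifts is Barkan's [Ba]. He identifies them with the pairs consisting of $Z$ and a null-homotopy of $\omega(Z)$ that admit no nonzero map to any such pair with invertible Bockstein operator. This is a description by orthogonality to a class of objects. We replace it by a test on cohomology, decide when that test is automatically satisfied, and decide when (i) holds.

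### New results

For a Noetherian local ring $R$ with residue field $k$, the algebra $E_R=\operatorname{Ext}_R^*(k,k)$ is the enveloping algebra of the homotopy Lie algebra $\pi^*(R)$. Let $E_R^{\rm ev}\subset E_R$ be the subalgebra generated by the spaces $\pi^{2i}(R)$. A graded module over a graded subalgebra of $E_R$ is *torsion* if each element is killed by everything of sufficiently large degree. Equivalently, each element generates a finite-dimensional submodule.

If $Y$ is a complex of flat modules over a commutative Noetherian ring $R$, then $E_{R_{\mathfrak p}}$ acts naturally on
$$V_{\mathfrak p}(Y)=H^*(k(\mathfrak p)\otimes_RY)$$
(see §3). For a formal lift $Y$ of $Z$, this space is $H^*(k(\mathfrak p)\otimes^{\mathbf L}_AZ)$, and only the action depends on $Y$.

**Theorem A.** *Let $Z\in D(B)$ be arbitrary. Its formal lifts exist if and only if $\omega(Z)=0$, and then form, up to isomorphism, a torsor under $\operatorname{Ext}^1_B(Z,J\otimes_A^{\mathbf L}Z)$. The isomorphism classes of lifts of $Z$ correspond bijectively to the elements $Y$ of this torsor such that*
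$$V_{\mathfrak p}(Y)\text{ is torsion over }E^{\rm ev}_{A'_{\mathfrak p}}\text{ for every prime }\mathfrak p.$$
*In particular, (i)–(iii) hold if, for each $\mathfrak p$, the group $H^n(k(\mathfrak p)\otimes^{\mathbf L}_AZ)$ vanishes for infinitely many $n>0$.*

The assertion about formal lifts is Lowen's. The torsion criterion is new, as is the following classification.

**Theorem B.** *The following conditions on $A'\to A$ are equivalent.*

1. *The map $\pi^{2i}(A_{\mathfrak p})\to\pi^{2i}(A'_{\mathfrak p})$ is surjective for all primes $\mathfrak p$ and all $i\ge1$.*
2. *For every flat $B'$, every formal lift of every $Z\in D(B)$ is effective. Thus (i)–(iii) hold with no hypothesis on $Z$.*
3. *For at least one faithfully flat $B'$, every formal lift of every $Z\in D(B)$ is effective.*
4. *For every flat $B'$, every $Z\in D(B)$ with $\omega(Z)=0$ has a lift.*

Both theorems rest on a criterion for K-flatness.

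**Theorem C.** *For a complex $Y$ of flat modules over a commutative Noetherian ring $R$, the following are equivalent.*

- **(a)** *$Y$ is K-flat.*
- **(b)** *$V_{\mathfrak p}(Y)$ is torsion over $E_{R_{\mathfrak p}}$ for every prime $\mathfrak p$.*
- **(c)** *$V_{\mathfrak p}(Y)$ is torsion over $E^{\rm ev}_{R_{\mathfrak p}}$ for every prime $\mathfrak p$.*

For regular rings, (c) is vacuous and this is a theorem of Iacob and Iyengar [II]. For complete intersections it is an analogue of the characterization of quasi-coherent sheaves by zero singular support [AG]. Theorem C allows arbitrary singularities, for which $E_R$ need not even be finitely generated.

### Examples

Condition (1) holds when the localized maps are *small* in the sense of Avramov [Av1], that is, surjective on Ext algebras. By [LA], this includes $A'\to A'/\operatorname{soc}A'$ for every Artinian Gorenstein local ring of embedding dimension at least two.

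Suppose $A'=O/I'$ is an Artinian complete intersection and $A=O/I$, where $(O,\mathfrak n)$ is regular local and $I\subset\mathfrak n^2$. Then $\pi^{i}(A')=0$ for $i>2$, and the map on $\pi^2$ is dual to $I'/\mathfrak nI'\to I/\mathfrak nI$ [Av2, §10.2]. So (1) says that the latter map is injective. It holds for $\mathbb Z[x]/(\ell^2,x^2)\to\mathbb Z[x]/(\ell,x)^2$ and fails for $\mathbb Z/\ell^3\to\mathbb Z/\ell^2$. For the second extension, §7 shows that (i) already fails for a finite cyclic group.

## 2. Formal lifts

We use the standard facts that every complex has a semifree resolution, that semiprojective complexes are K-flat, and that acyclic semiprojective complexes are contractible. A quasi-isomorphism between K-flat complexes remains one after tensoring with any complex. Since $B'$ is flat, a K-flat $B'$-complex is K-flat over $A'$, and likewise for $B$ over $A$.

Let $Z$ be semiprojective. Projective modules lift along nilpotent ideals, uniquely up to isomorphism. Choose a graded projective lift $\tilde Z$ of $Z$ and a lift $\tilde d$ of its differential. Flatness gives $J\tilde Z=J\otimes_AZ$, and $\tilde d^2$ is a 2-cocycle in $\operatorname{Hom}_B(Z,J\otimes_AZ)$. Its class is $\omega(Z)$, as in [Lo] and [BC, §3.1].

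Write $\delta$ for the differential of a Hom complex. Replacing $\tilde d$ by $\tilde d+a$ changes $\tilde d^2$ by $\delta a$. Conjugating by $1+h$, with $h:Z\to J\otimes_AZ$ of degree zero, changes $\tilde d$ by $-\delta h$. This proves the assertion about formal lifts in Theorem A.

The next lemma is a variant of Lowen's crude lifting lemma.

**Lemma 2.1.** *Let $N$ be a complex of $A'$-flat $B'$-modules such that $N/JN$ is K-flat over $A$. Let $f:Z\to N/JN$ be a semiprojective resolution. Then there are a formal lift $Y$ of $Z$ and a chain map $Y\to N$ lifting $f$. In particular, $\omega(Z)=0$.*

*Proof.* The map $J\otimes f$ is a quasi-isomorphism, hence so is
$$f_*:\operatorname{Hom}_B(Z,J\otimes_AZ)\to\operatorname{Hom}_B(Z,JN).$$
Choose a graded lift $\tilde f$ of $f$ and put $b=d\tilde f-\tilde f\tilde d$. Then $\delta b=-f_*(\tilde d^2)$. So $\tilde d^2$ is a coboundary, and we may choose $\tilde d$ with $\tilde d^2=0$. Now $b$ is a cocycle, so $b=f_*a+\delta c$ with $a$ a cocycle. Replace $(\tilde d,\tilde f)$ by $(\tilde d+a,\tilde f-c)$. ∎

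**Proposition 2.2.** *For a formal lift, being effective, being semiprojective, and being K-flat over $A'$ are equivalent. Isomorphism classes of effective formal lifts correspond bijectively to isomorphism classes of lifts.*

*Proof.* A complex of projective $B'$-modules that is contractible modulo $J$ is contractible. Indeed, if $h$ lifts a contraction, then $dh+hd$ is a null-homotopic automorphism. Applying this to cones shows that a map of complexes of projectives is a homotopy equivalence if it is one modulo $J$.

Semiprojective implies K-flat over $A'$, which implies effective. If $Y$ is effective, a semiprojective resolution $Y_1\to Y$ reduces to a quasi-isomorphism of semiprojective complexes. It is therefore a homotopy equivalence, so $Y$ is semiprojective.

Represent a given lift by a semiprojective complex $N$ and a quasi-isomorphism $Z\to N/JN$. The map $Y\to N$ of Lemma 2.1 is a homotopy equivalence. This proves surjectivity.

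An isomorphism of lifts between two effective formal lifts is represented by a chain map whose reduction is homotopic to $1_Z$. By lifting the homotopy we may make the reduction equal to $1_Z$. The map is then an isomorphism of formal lifts. ∎

Statement (iii) holds whenever a lift $Y$ exists, because the composite
$$\operatorname{Ext}^*_B(Z,-)\to\operatorname{Ext}^*_{B'}(Z,-)\to\operatorname{Ext}^*_{B'}(Y,-)$$
is the adjunction isomorphism.

**Remark 2.3 (the setting of [BC]).** Our unbounded complexes consist of ordinary modules, but the bounded pseudocompact lifting problem is a special case of ours. Let $Z$ be a bounded above complex of topologically free $A[[G]]$-modules. Choose a topologically free $A'[[G]]$-module $F$ such that every $Z^i$ is a summand of $F/JF$, and put $B'=\operatorname{End}_{\rm cont}(F)^{\rm op}$.

The functor $\operatorname{Hom}_{\rm cont}(F,-)$ is exact and $A'$-linear, so it commutes with tensoring by finitely generated $A'$-modules. Hence $B'$ is flat and $B=\operatorname{End}_{\rm cont}(F/JF)^{\rm op}$. The functor identifies summands of finite powers of $F$ with finitely generated projective $B'$-modules. It therefore preserves formal lifts, the groups $\operatorname{Ext}^*_B(Z,J\otimes_AZ)$, and $\omega$. The proof of Proposition 2.2 identifies formal lifts of $Z$ with the local isomorphism classes of [BC].

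## 3. The action on fibre cohomology

Let $(R,\mathfrak m,k)$ be a Noetherian local ring, and write $E=E_R$ and $\pi=\pi^*(R)$. We use two standard facts, due to Gulliksen, Schoeller, André and Sjödin; see [Av2, §§6.3, 10.1, 10.2].

- The acyclic closure $P\to k$ is a resolution by finite free modules with $dP\subset\mathfrak mP$. It is a strictly graded-commutative dg algebra with divided powers, obtained from the Koszul complex of $R$ by adjoining variables.
- The elements of $\pi\subset E=H^*(\operatorname{End}_RP)$ are represented by $R$-linear chain derivations of $P$ compatible with divided powers. One has $E=U(\pi)$, naturally for surjections of local rings, and the Poincaré–Birkhoff–Witt (PBW) theorem holds.

Lie subalgebras are understood to be closed under squares of odd elements.

Put $T=P/\mathfrak mP$. Write $\epsilon$ for the augmentations of $T$ and $E$. The algebra $E$ acts on $T$ through endomorphisms of $P$, and $\langle e,f\rangle=\epsilon(ef)$ is a degreewise perfect pairing. Since $\pi$ acts by derivations, the product of $T$ is dual to the coproduct of $E$ for which $\pi$ is primitive.

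For a complex $Y$ of flat $R$-modules, put $V(Y)=H^*(k\otimes Y)$ and
$$(P\mathbin{\hat\otimes}Y)^n=\prod_{i\ge0}P_i\otimes Y^{n+i}.$$
Each $P\otimes Y^j\to k\otimes Y^j$ is a resolution. Solving for one component at a time shows that $P\mathbin{\hat\otimes}Y\to k\otimes Y$ is a quasi-isomorphism. The action of $\operatorname{End}_RP$ on the first factor therefore makes $V(Y)$ an $E$-module, naturally in $Y$.

Reducing a representing cycle modulo $\mathfrak m$ defines a map $\gamma:V(Y)\to T\mathbin{\hat\otimes}V(Y)$, and
$$ev=(\langle e,-\rangle\otimes1)\,\gamma(v).\tag{3.1}$$
We will use two consequences.

**(3.2)** Every class in the image of $H^*(P\otimes Y)\to V(Y)$ is killed by $E^{\ge n}$ for large $n$, since it has a representative with finitely many components. In particular, $V(Y)$ is torsion when $Y$ is K-flat.

**(3.3)** For a surjection $R\to S$ of local rings, $E_S$ acts on $V(S\otimes Y)=V(Y)$ through $E_S\to E_R$. To see this, apply a comparison map between the two acyclic closures to a representing cycle and use (3.1).

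The following lemma is a standard use of an acyclic complex of Serre.

**Lemma 3.1.** *There is $s\ge1$ such that, for every complex $Y$ of flat modules, $H^*(P\otimes Y)$ and $H^*(P\otimes Y/\mathfrak m^sY)$ have the same image in $V(Y)$.*

*Proof.* Let $K$ be the Koszul complex on minimal generators of $\mathfrak m$. For large $s$, the dg ideal $I\subset K$ with $I_i=\mathfrak m^{s-i}K_i$ is acyclic [Av2, §4.1]. For large $s$, the ideal $L=IP$ also satisfies $\mathfrak m^sP\subset L\subset\mathfrak mP$.

The complex $L$ has an exhaustive increasing filtration whose quotients are sums of shifts of $I$. Since $I$ is bounded and $Y$ has flat terms, $I\otimes Y$ is acyclic, and hence so is $L\otimes Y$. In the sequence
$$P\otimes Y\to P\otimes Y/\mathfrak m^sY\to(P/L)\otimes Y\to k\otimes Y,$$
the composite of the first two maps is thus a quasi-isomorphism. ∎

## 4. Proof of Theorem C

We keep the notation of §3. The main step is the following.

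**Proposition 4.1.** *If $Y$ is a complex of flat modules and $V=V(Y)$ is torsion over $E^{\rm ev}$, then $H^*(P\otimes Y)\to V$ is surjective.*

Every class in $V$ is represented by a possibly infinite cycle in $P\mathbin{\hat\otimes}Y$. We will replace these cycles by finite ones, one power of $\mathfrak m$ at a time.

### Frames

Fix $s$ as in Lemma 3.1. The complex $Y/\mathfrak m^sY$ has free terms over the Artinian ring $R/\mathfrak m^s$. It is the direct sum of a contractible complex and a complex $Y_0$ with $dY_0\subset\mathfrak mY_0$. To see this, split off a contractible complement to $V$ in $k\otimes Y$ and lift its generators. This gives a degreewise split injection from a contractible complex, and such an injection splits. We have $k\otimes Y_0=V$.

Put $M=P\otimes Y_0$ and $\hat M=P\mathbin{\hat\otimes}Y_0$. Let $v,v',w$ range over a fixed homogeneous basis of $V$. A *frame* is a family of homogeneous elements $x_v\in\hat M$ mapping to $v$ under the augmentation $\hat M\to V$.

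Given a frame, every homogeneous element of $\hat M$ has a unique expansion
$$\sum_wp_wx_w,\qquad p_w\in P/\mathfrak m^sP,$$
with finitely many nonzero coefficients of each degree. This is clear for a frame given by a basis of $Y_0$. The operator carrying that frame to any other is invertible by a geometric series, which converges because $\mathfrak m^s\hat M=0$ and $\hat M$ is complete for the degree in $P$. An element lies in $\mathfrak m^r\hat M$ exactly when all its coefficients lie in $\mathfrak m^rP$.

Call a frame *finite* if it is a basis of $M$ over $P/\mathfrak m^sP$. By nilpotence, this holds whenever it lies in $M$ and reduces to a $T$-basis of $T\otimes V$.

By §3 there is a frame $(z_v)$ consisting of cycles, with $z_v$ reducing to $\gamma(v)$. By Lemma 3.1, it suffices to find a finite frame consisting of cycles.

**Lemma 4.2 (truncation).** *Let $1\le r\le s$. Let $(x_v)$ be a finite frame, and let $(\hat x_v)$ be a frame with $\hat x_v\equiv x_v\pmod{\mathfrak m\hat M}$ and $d\hat x_v\in\mathfrak m^r\hat M$. Then the $x_v$ can be changed by elements of $\mathfrak mM$ so that $dx_v\in\mathfrak m^rM$.*

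*Proof.* Write $dx_v=\sum_w\alpha_{vw}x_w$, a finite sum. All $\alpha_{vw}$ lie in $\mathfrak mP$. Suppose that they all lie in $\mathfrak m^jP$, with $1\le j<r$. Write
$$\hat x_v=x_v+\sum_wu_{vw}x_w,\qquad u_{vw}\in\mathfrak mP.$$
Applying $d$ gives $\alpha_{vw}+du_{vw}\in\mathfrak m^{j+1}P$. Hence the finite frame
$$x'_v=x_v+\sum_{w:\ \alpha_{vw}\ne0}u_{vw}x_w$$
satisfies $dx'_v\in\mathfrak m^{j+1}M$. Induct on $j$. ∎

### Frames adapted to a subalgebra

Call a graded Lie subalgebra $\mathfrak h\subset\pi$ *good* if it contains all even elements of $\pi$ and $V$ is torsion over $U(\mathfrak h)$. Put
$$\Lambda=\Lambda(\mathfrak h)=(\mathfrak hE)^\perp\subset T.$$
Since $\mathfrak hE$ is a coideal and a right ideal, $\Lambda$ is an $E$-stable subalgebra. Write $\Lambda^+$ for its augmentation ideal.

Choose a homogeneous basis $c_1,c_2,\dots$ of a complement to $\mathfrak h$ in $\pi$. These elements are odd. For a finite set $I$ of indices, let $c_I$ be the ordered product. PBW gives $E=\bigoplus_IU(\mathfrak h)c_I$, so the $c_I$ form a basis of $E/\mathfrak hE$. Let $y_i\in\Lambda$ be dual to $c_i$ in this basis. The Leibniz rule gives
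$$\langle c_I,y_{I'}\rangle=\pm\delta_{I,I'}.\tag{4.1}$$
Thus $\Lambda$ is the exterior algebra on the $y_i$.

**Lemma 4.3.** *If $\mathfrak h$ is good, then $T\otimes V$ has a $T$-basis of the form $n_v=\sum_wh_{vw}\gamma(w)$, with $h_{vw}\in\Lambda$ and the sums taken in $T\mathbin{\hat\otimes}V$, such that*
$$\sum_wh_{vw}\otimes w\equiv1\otimes v-\sum_iy_i\otimes c_iv\pmod{(\Lambda^+)^2}.\tag{4.2}$$

*Proof.* As in (3.1), continuous $T$-linear endomorphisms of degree zero of $T\mathbin{\hat\otimes}V$ correspond to linear maps $E\to\operatorname{End}_kV$ of degree zero. Composition corresponds to convolution. The action $\rho$ of $E$ corresponds to the operator $g$ with $g(1\otimes v)=\gamma(v)$.

The $c_I$ span a subcoalgebra $C$, and multiplication $U(\mathfrak h)\otimes C\to E$ is an isomorphism of coalgebras. For $b\in U(\mathfrak h)$ and $c\in C$, define
$$\rho_1(bc)=\epsilon(c)\rho(b),\qquad\rho_2(bc)=\epsilon(b)\rho(c).$$
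Then $\rho$ is the convolution of $\rho_1$ and $\rho_2$, so $g=g_1g_2$ for the corresponding operators.

The space $V$ is the union of its finite-dimensional graded $U(\mathfrak h)$-submodules $W$. The operator $g_1$ preserves each $T\otimes W$ and is unipotent there. Hence the elements $n_v=g_1(1\otimes v)$ form a basis of $T\otimes V$.

Also $g_2(1\otimes v)=\sum_I\pm y_I\otimes c_Iv$, with positive signs for $|I|\le1$. Inverting by a geometric series gives $g_2^{-1}(1\otimes v)=\sum_wh_{vw}\otimes w$, with coefficients in $\Lambda$ satisfying (4.2). Finally, $n_v=gg_2^{-1}(1\otimes v)=\sum_wh_{vw}\gamma(w)$. ∎

Let $T^{(r)}\subset T$ be the image of $\{p\in P:dp\in\mathfrak m^rP\}$. It is a subalgebra, and $T^{(1)}=T$.

**Lemma 4.4.** *If $\mathfrak h$ is good and $\Lambda(\mathfrak h)\subset T^{(r)}$ with $r\le s$, then $(n_v)$ lifts to a finite frame $(x_v)$ with $dx_v\in\mathfrak m^rM$.*

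*Proof.* Lift each $h_{vw}$ to $\tilde h_{vw}\in P$ with $d\tilde h_{vw}\in\mathfrak m^rP$, lifting zero to zero. Apply Lemma 4.2 to any homogeneous lift of $(n_v)$ to $M$ and to $\hat x_v=\sum_w\tilde h_{vw}z_w$. ∎

### Enlarging the subalgebra

**Lemma 4.5.** *If $\mathfrak h$ is good and $\Lambda(\mathfrak h)\subset T^{(r)}$ with $r<s$, then there is a good $\mathfrak h'$ with $\Lambda(\mathfrak h')\subset T^{(r+1)}$.*

*Proof.* Put
$$\mathcal N=\frac{\mathfrak m^rP}{\mathfrak m^{r+1}P+\bigl(\mathfrak m^rP\cap d(\mathfrak mP)\bigr)}.$$
This is a $T^{(r)}$-module, because $p\,dq\equiv\pm d(pq)$ modulo $\mathfrak m^{r+1}P$ whenever $dp\in\mathfrak m^rP$ and $q\in\mathfrak mP$. The differential of $P$ induces a derivation $\partial:T^{(r)}\to\mathcal N$ with kernel $T^{(r+1)}$. Chain derivations of $P$ act on $\mathcal N$, satisfy the Leibniz rule, and commute with $\partial$ up to sign. Let $\bar\partial:\Lambda\to\mathcal N/\Lambda^+\mathcal N$ be the map induced by $\partial$. It kills $k+(\Lambda^+)^2$.

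*Step 1: a finiteness statement.* Take the frame of Lemma 4.4 and write
$$x_v=\sum_wu_{vw}z_w,\qquad dx_v=\sum_{v'}\alpha_{vv'}x_{v'}.$$
The second sum is finite, $\alpha_{vv'}\in\mathfrak m^rP$, and $u_{vw}$ reduces to $h_{vw}$. Since the $z_w$ are cycles,
$$du_{vw}=\sum_{v'}\alpha_{vv'}u_{v'w}\quad\text{in }P/\mathfrak m^sP.$$
We have $r<s$ and $h_{v'w}\equiv\delta_{v'w}$ modulo $\Lambda^+$. It follows that $\bar\partial h_{vw}$ is the class of $\alpha_{vw}$. For fixed $v$ this is zero for all but finitely many $w$. By (4.2),
$$\sum_{|c_i|=n}\bar\partial y_i\otimes c_iv=0\qquad\text{for all large }n.$$

Let $C'\subset\pi$ be spanned by the elements $\sum_{|c_i|=n}\lambda(\bar\partial y_i)c_i$, for all $n$ and all linear functionals $\lambda$ on $\mathcal N/\Lambda^+\mathcal N$. We have shown that $C'v$ is finite-dimensional for every $v$.

*Step 2: a new good subalgebra.* Put
$$\mathfrak h'=\mathfrak h+\operatorname{ad}(E^{\rm ev})C'.$$
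This subspace contains the even part of $\pi$ and is stable under brackets with it, so it is a subalgebra. The space
$$\mathfrak h'v\subset\mathfrak hv+E^{\rm ev}C'E^{\rm ev}v$$
is finite-dimensional. Thus $(\mathfrak h')^{\ge n}v=0$ for some $n$.

Order a basis of $\mathfrak h'$ with the odd elements of degree less than $n$ first, the even elements next, and the remaining odd elements last. By PBW, $U(\mathfrak h')v$ is spanned by finitely many monomials applied to the finite-dimensional space $E^{\rm ev}v$. Hence $\mathfrak h'$ is good.

*Step 3: $\partial$ vanishes on $\Lambda'=\Lambda(\mathfrak h')\subset\Lambda$.* For $f\in\Lambda$ we have $\bar\partial f=\sum_i\langle c_i,f\rangle\bar\partial y_i$. Since $\Lambda'$ is orthogonal to $C'$, this gives
$$\partial\Lambda'\subset\Lambda^+\mathcal N.\tag{4.3}$$
Suppose that $f\in\Lambda'$ is homogeneous and $\partial f\ne0$. For degree reasons there is a largest $a$ with $\partial f\in(\Lambda^+)^a\mathcal N$. Write $\partial f=\sum_{|I|=a}y_I\nu_I$. By maximality, $\nu_I\notin\Lambda^+\mathcal N$ for some $I$.

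Let $\theta_I$ be the ordered composite of chain derivations representing the $c_i$ with $i\in I$. The Leibniz rule and (4.1) give
$$\theta_I\partial f\equiv\pm\nu_I\pmod{\Lambda^+\mathcal N}.$$
But $\theta_I\partial f=\pm\partial(c_If)$ and $c_If\in\Lambda'$. This contradicts (4.3). ∎

*Proof of Proposition 4.1.* The even part of $\pi$ is good by hypothesis. Applying Lemma 4.5 for $r=1,\dots,s-1$ gives a good $\mathfrak h$ with $\Lambda(\mathfrak h)\subset T^{(s)}$. Lemma 4.4 then gives a finite frame of cycles, and Lemma 3.1 completes the proof. ∎

*Proof of Theorem C.* The implication (a)⇒(b) is (3.2), and (b)⇒(c) is clear. Assume (c). Let $Y_1\to Y$ be a semiprojective resolution, with cone $Y_2$.

Localize at a prime. Since $H^*(P\otimes Y)\cong V(Y_1)$, Proposition 4.1 says that $V(Y_1)\to V(Y)$ is surjective. Hence $V(Y_2)$ is a shift of a submodule of $V(Y_1)$, and is torsion. Applying Proposition 4.1 again gives a surjection $0=H^*(P\otimes Y_2)\to V(Y_2)$. Thus $k(\mathfrak p)\otimes Y_2$ is acyclic for every prime $\mathfrak p$.

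Suppose that $(R/\mathfrak a)\otimes Y_2$ is not acyclic for some ideal $\mathfrak a$, and take $\mathfrak a$ maximal with this property. A prime filtration of $R/\mathfrak a$ shows that $\mathfrak a$ is prime. By maximality, every $x\notin\mathfrak a$ acts bijectively on $H^*((R/\mathfrak a)\otimes Y_2)$. This cohomology therefore equals $H^*(k(\mathfrak a)\otimes Y_2)=0$, a contradiction.

By extensions and filtered colimits, $N\otimes Y_2$ is acyclic for every module $N$, and then for every complex $N$. So $Y_2$ is K-flat, and hence so is $Y$. ∎

## 5. Proof of Theorem A and of sufficiency in Theorem B

The classification in Theorem A follows from Proposition 2.2 and Theorem C.

For the last sentence of Theorem A, localize a formal lift at a prime and use the notation of §4. Given $v$, choose $n>|v|$ with $V^n=0$. Then $Y_0^n=0$, so $Y_0^{<n}$ is a direct summand of $Y_0$. The projection of $z_v$ to
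$$P\mathbin{\hat\otimes}Y_0^{<n}=P\otimes Y_0^{<n}$$
is a cycle of $M$ mapping to $v$. By Lemma 3.1 and (3.2), $V$ is torsion. So every formal lift is effective. ∎

Now assume condition (1) of Theorem B, and let $Y$ be a formal lift of $Z$. Since $Z$ is K-flat over $A$, the space $V_{\mathfrak p}(Y)$ is torsion over $E_{A_{\mathfrak p}}$. By (1) and (3.3), it is torsion over $E^{\rm ev}_{A'_{\mathfrak p}}$. Hence $Y$ is effective. This proves (1)⇒(2). The implications (2)⇒(3) and (2)⇒(4) are immediate.

## 6. Necessity in Theorem B

Assume that (1) fails at $\mathfrak p$. We show that (3) and (4) fail. Put $R=A'_{\mathfrak p}$ and $S=A_{\mathfrak p}$, and use the notation of §3 for $R$. Let $\mathfrak h\subset\pi$ now denote the image of $\pi^*(S)$. Choose $e\in\pi^n\setminus\mathfrak h$ with $n$ even.

**Lemma 6.1.** *Let $X$ be a K-flat $R$-complex, let $W$ have bounded cohomology, and let $f_i:X\to W[-ni]$, $i\ge0$, be chain maps. Then each class in $H^*(k\otimes X)$ is killed by $k\otimes f_i$ for all large $i$.*

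*Proof.* The class comes from a finite free subcomplex $X_0$ of a semifree resolution of $X$. For large $i$, every chain map $X_0\to W[-ni]$ is null-homotopic. ∎

### A formal lift that is not effective

Write $*$ for the action of $E$ on $V(P)=T$, to distinguish it from the action through endomorphisms of $P$. It is computed by letting endomorphisms act on the first factor of $P\otimes P$.

Both augmentations $P\otimes P\to T$ are quasi-isomorphisms, so the pairing $(b,f)\mapsto\epsilon(b*f)$ is perfect. Moreover, $\pi$ acts under $*$ by derivations compatible with divided powers. This holds because it acts in that way on $P\otimes P$, and products and divided powers of cycles are cycles.

By PBW, $e\notin E\mathfrak h$. We can therefore choose $\bar y\in T_n$ that pairs to $1$ with $e$ and to $0$ with $E\mathfrak h$. Then $\mathfrak h*\bar y=0$, and so
$$\mathfrak h*\bar y^{(i)}=0,\qquad e*\bar y^{(i)}=\bar y^{(i-1)}.$$
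In particular, $\bar y^{(i)}\ne0$ for all $i$.

Lift $\bar y$ to $y\in P_n$. With $t$ of cohomological degree $n$, define
$$Y=\bigoplus_{j\ge0}Pt^j,\qquad D(pt^j)=(dp)t^j+(dy)p\,t^{j+1}.$$
Since $dy$ is a cycle of odd degree, $D^2=0$. There are chain maps
$$f_i:Y\to P[-ni],\qquad f_i(pt^j)=y^{(i-j)}p,$$
where negative divided powers are zero. We have $V(Y)=T[t]$, and the maps $V(f_i)$ are jointly injective, as one sees from the lowest power of $t$.

Since $V(f_i)(1)=\bar y^{(i)}\ne0$ for every $i$, Lemma 6.1 shows that $Y$ is not K-flat over $R$, and hence not over $A'$.

We claim that $Y/JY$ is K-flat over $A$. For $f\in T_m$ and $b\in U(\mathfrak h)$ of degree greater than $m$,
$$V(f_i)\bigl(b\cdot ft^j\bigr)=b*(\bar y^{(i-j)}f)=\bar y^{(i-j)}(b*f)=0.$$
So $V_{\mathfrak p}(Y)$ is torsion over $E_S$. The fibres at all other primes are acyclic. Indeed, elements outside $\mathfrak p$ act invertibly on $Y$, while each $x\in\mathfrak p$ acts null-homotopically, through multiplication by an element $w\in P_1$ with $dw=x$. The claim follows from Theorem C.

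Let $B'$ be any faithfully flat algebra and put $N=B'\otimes_{A'}Y$. Then $N$ is not K-flat over $A'$, but $N/JN$ is K-flat over $A$. Lemma 2.1 gives a formal lift with a chain map to $N$ that induces isomorphisms on all fibre cohomology. By Theorem C this formal lift is not K-flat, so it is not effective. Thus (3) fails.

### A complex with zero obstruction and no lift

We encode the maps $f_i$ in a module structure, so that any lift must preserve them.

Put $Q=\bigoplus_{i\ge0}R[ni]$, with zero differential. Consider the $R$-linear category with objects $a,b,0,1,2,\dots$, all endomorphism rings equal to $R$, and
$$\operatorname{Hom}(a,j)=P_j,\qquad\operatorname{Hom}(b,j)=Q_j,\qquad\operatorname{Hom}(j+1,j)=R\partial.$$
All other morphisms are zero. Composition with $\partial$ is the differential on $P$ and on $Q$. Let $B'$ be the algebra of this category with a unit adjoined. It is free over $R$, hence flat over $A'$.

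A complex $N$ of $B'$-modules has direct summands $N_a,N_b,N_0,N_1,\dots$ over $R$. The $N_j$ are the columns of a double complex $N_\bullet$, and there are natural chain maps
$$P\otimes N_a\xrightarrow{\ \phi_N\ }\operatorname{Tot}N_\bullet\xleftarrow{\ \psi_N\ }Q\otimes N_b.\tag{6.1}$$
Here Tot is formed with direct sums. This diagram commutes with base change. Filtering by columns shows that it preserves quasi-isomorphisms, and that its terms are K-flat if $N$ is K-flat over $R$.

We construct $N$ with $N_a=R$ and $N_b=Y$. Let $X$ be the double complex with columns $X_j=P_j\oplus(Q_j\otimes Y)$, and let
$$F=(1_P,(f_i)_i):\operatorname{Tot}X\to P.$$
Use total degrees and anticommuting differentials. Put $N_0=P$ and $N_j=P\oplus P[1]$ for $j\ge1$, with
$$d_{\rm vert}(w,w')=(dw-w',-dw'),\qquad\partial(w,w')=(w',0),$$
where $w'=0$ in column zero. The formula $x\mapsto(Fx,F\partial x)$ defines a map of double complexes $X\to N_\bullet$. This makes $N=N_a\oplus N_b\oplus\bigoplus_jN_j$ a complex of $B'$-modules.

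The columns $N_j$ with $j\ge1$ are contractible. So the chain map $\sigma:\operatorname{Tot}N_\bullet\to P$, $(w,w')\mapsto w$, is a quasi-isomorphism after any base change. It satisfies $\sigma\phi_N=1_P$ and $\sigma\psi_N=(f_i)_i$.

The terms of $N$ are flat over $A'$, and $Z=N/JN$ is K-flat over $A$. By Lemma 2.1, $\omega(Z)=0$.

Suppose $Z$ has a lift. Represent it by a semiprojective complex $N'$ with a quasi-isomorphism $N'/JN'\to Z$. The diagrams (6.1) for $N'$ and $N$ then become quasi-isomorphic after tensoring with $S$, and also with $k$.

The cone $C$ of $\phi_{N'}$ is a K-flat complex of flat modules with $C/JC$ acyclic. Hence $JC=J\otimes_AC/JC$ is acyclic, and so is $C$. Therefore
$$W:=\operatorname{Tot}N'_\bullet\simeq P\otimes N'_a\simeq k\otimes N'_a\simeq k$$
has bounded cohomology.

The components of $\psi_{N'}$ are chain maps $N'_b\to W[-ni]$ that agree with the $f_i$ on fibre cohomology. None of them kills the class corresponding to $1\in V(Y)$. Since $N'_b$ is K-flat, this contradicts Lemma 6.1. Thus (4) fails, and Theorem B is proved. ∎

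## 7. Failure of (i) for a cyclic group

**Proposition 7.1.** *Let $\ell$ be a prime, $A'=\mathbb Z/\ell^3$, $A=\mathbb Z/\ell^2$, and let $G$ be cyclic of order $\ell^3$. There is a 2-periodic complex $Z$ of $A[G]$-modules, each free of rank two over $A$, with $\omega(Z)=0$ and with no lift to $D(A'[G])$.*

*Proof.* Put $N^i=(A')^2$ for all $i\in\mathbb Z$. Define the differential and the action of a generator $g$ by
$$d^{\rm even}=\begin{pmatrix}\ell&0\\0&\ell^2\end{pmatrix},\quad d^{\rm odd}=\begin{pmatrix}\ell^2&0\\0&\ell\end{pmatrix},\quad g^{\rm even}=\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\quad g^{\rm odd}=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
One checks that $d^2=0$ and $dg=gd$. Over $A$, the complex $Z=N/\ell^2N$ is a direct sum of shifts of $A\xrightarrow{\ell}A$. So it is semiprojective over $A$ and not acyclic. Lemma 2.1 gives $\omega(Z)=0$.

Suppose a lift exists. By Proposition 2.2, its underlying $A'$-complex is isomorphic, as a lift, to a semiprojective complex $Y=(N,d+\ell^2a)$. The generator induces a chain endomorphism of $Y$, which after a homotopy has the form $g+\ell^2b$. Since $\ell$ divides $d$, the chain map condition gives $ag\equiv ga\pmod\ell$. Thus, modulo $\ell$, the second row of $a^{\rm even}$ and the first column of $a^{\rm odd}$ vanish. The differentials of $Y$ therefore have the forms
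$$\begin{pmatrix}u\ell&c\ell^2\\0&\ell^2\end{pmatrix},\qquad\begin{pmatrix}\ell^2&c\ell^2\\0&u\ell\end{pmatrix},$$
with $u$ a unit. Each has image of order $\ell^3$, and each term of $Y$ has order $\ell^6$. So $Y$ is acyclic. Then $Z\cong A\otimes^{\mathbf L}_{A'}Y=0$, a contradiction. ∎
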